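\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\Ac{\mathcal{A}} \def\Nc{\mathcal{N}}
\def\phd{\mathrm{PHD}} \def\bd{\mathrm{Bd}}
\def\ol{\overline} \def\sm{\setminus}
\def\eps{\varepsilon} \def\al{\alpha} \def\be{\beta} \def\da{\delta}
\def\ga{\gamma} \def\Ga{\Gamma} \def\ta{\theta} \def\la{\lambda}
\def\si{\sigma} \def\vp{\varphi}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[The Principal Hyperbolic Domain]
{The closure of the Principal Hyperbolic Domain in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among polynomials of any degree whose only non-repelling cycle is
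attracting or parabolic, we characterize those in the closure of the
Principal Hyperbolic Domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial of degree $d\ge 2$, with Julia set $J(f)$,
filled Julia set $K(f)$ and affine conjugacy class $[f]$. The
\emph{Principal Hyperbolic Domain} $\phd_d$ is formed by the classes
of hyperbolic polynomials of degree $d$ whose Julia sets are Jordan
curves. We ask how to tell from the dynamics of $f$ whether
$[f]\in\ol{\phd}_d$. Blokh, Oversteegen, Ptacek and Timorin found the
following necessary conditions.

\begin{thm}[\cite{BOPT14}, Theorem A]\label{t:nec}
If $[f]\in\ol{\phd}_d$, then $J(f)$ is connected and
\begin{enumerate}
\item some fixed point of $f$ is non-repelling;
\item no repelling periodic point is a cutpoint of $J(f)$;
\item with the possible exception of one fixed point, every
non-repelling periodic point has multiplier $1$.
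\end{enumerate}
\end{thm}

For $d=3$ these conditions define the \emph{Main Cubioid}, and it is
conjectured in \cite{BOPT14} that they are sufficient. Theorem B of
\cite{BOPT14} proves this for locally connected Julia sets, with
$\ol{\phd}_3$ replaced by a possibly larger set. Later work
\cite{BOPT18,BOT22} showed that a cubic counterexample would have to
carry an invariant line field on its Julia set. These results rely on
the fact that cubic polynomials with a given multiplier form a
one-dimensional family.

In higher degrees, Luo \cite{Luo24} classified the geometrically
finite polynomials on the boundary of $\phd_d$ in terms of Hubbard
trees. Gao and Zeng \cite{GZ26} determined which subhyperbolic
polynomials lie in closures of bounded hyperbolic components. Cao,
Wang and Yin \cite{CWY25a,CWY25b} studied the maps on the boundary of
$\phd_d$ that have an attracting fixed point. They proved local
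connectivity and rigidity for these maps, and found where the
parameterization by Blaschke products extends to the boundary; see
also \cite{GPW26}.

We prove a converse of Theorem~\ref{t:nec} in every degree, with no
assumption on critical orbits. In particular, several critical points
may lie in the Julia set and be recurrent.

\begin{thmA}
Suppose that a polynomial $f$ of degree $d\ge 2$ has exactly one
non-repelling cycle in $\C$, and that this cycle is attracting or
parabolic. Then $[f]\in\ol{\phd}_d$ if and only if the cycle is a
fixed point, $J(f)$ is connected, and no repelling periodic point is
a cutpoint of $J(f)$. In the attracting case, the approximating
polynomials from $\phd_d$ can be chosen with the same multiplier at
the attracting fixed point as $f$.
\end{thmA}

Thus, for polynomials without neutral cycles, the conditions of
Theorem~\ref{t:nec} are necessary and sufficient in every degree.

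The main tool that we quote is the rigidity statement of
Theorem~\ref{t:rig}. The attracting case of Theorem A needs only the
version due to Kozlovski and van Strien \cite{KvS09}. The parabolic
case depends on its extension in the recent preprint \cite{LCR26}.

A second non-repelling cycle cannot be allowed in Theorem A. For
$d=4$ this is shown in \cite[Example 6.2]{CWY25a}, and the same
obstruction, which comes from the holomorphic index, works in all
higher degrees.

\begin{thmB}
For every $d\ge 4$ there is a polynomial $f$ of degree $d$ with
exactly two non-repelling cycles that satisfies all conclusions of
Theorem~\ref{t:nec}, although $[f]\notin\ol{\phd}_d$.
\end{thmB}

We do not know whether Theorem A extends to Siegel and Cremer points,
and we do not settle the cubic conjecture of \cite{BOPT14}. By
\cite{BOPT18,BOT22}, that conjecture would follow from the absence of
invariant line fields. A proof of the latter, proposed by Ye, Chen
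and Zhao, is reported in \cite{LCR26}; it is not used here.

The proof of Theorem A runs as follows. We fix a large finite part of
the dynamical plane of $f$. Outside of this part we change $f$
topologically, dragging as many critical values as possible into the
immediate basin of the fixed point. In Section~\ref{s:open} we show
that all of them can be dragged in, since otherwise $f$ would have a
repelling periodic cutpoint. The resulting basin is that of a
polynomial from $\phd_d$. In Section~\ref{s:A} we let the fixed part
grow and show that the limit polynomial is conjugate to $f$.

\medskip

{\footnotesize \emph{Notation:} $\bd(A)$ and $\ol A$ are the boundary
and the closure of $A$, and $f^{\circ n}$ is the $n$-th iterate of
$f$. Polynomials are taken monic when external rays $R_f(\ta)$ are
considered, and $\si(\ta)=d\ta$ on $\R/\Z$. A \emph{Fatou domain} is a
bounded Fatou component, and $\Ac(f)$ is the union of all Fatou
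domains of $f$. Super-attracting points count as attracting. A
\emph{line} is a properly embedded copy of $\R$ in $\C$.}

\section{Polynomials without repelling cutpoints}\label{s:prelim}

\begin{dfn}
Let $\Nc_d$ be the set of degree $d$ polynomials $f$ such that $J(f)$
is connected and has no repelling periodic cutpoints, and the only
non-repelling cycle of $f$ is an attracting or parabolic fixed point.
\end{dfn}

In view of Theorem~\ref{t:nec}, we have to prove that
$[f]\in\ol{\phd}_d$ for all $f\in\Nc_d$. Fix such an $f$, place its
non-repelling fixed point at $0$, and write $J=J(f)$ and $K=K(f)$.
Let $U_1,\dots,U_N$ be the components of the immediate basin of $0$,
and let $q$ be their common period. In the attracting case $N=q=1$.
Every Fatou domain $W$ is mapped onto some $U_i$ by an iterate
$f^{\circ m}$. The least such $m\ge 0$ is the \emph{generation} of
$W$.

\subsection{Known results}
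We use standard facts on polynomials with connected Julia sets, see
\cite{McM94,Mil06}. Periodic rays land at repelling or parabolic
periodic points. Each such point is the landing point of a finite
nonempty set of rays, all periodic, and is a cutpoint exactly when
there are at least two of them. If a ray lands at a point that is
eventually mapped to a repelling cycle and whose orbit contains no
critical point, then this landing persists under small perturbations
of the polynomial \cite[Lemma B.1]{GM93}.

\begin{thm}[\cite{GM93}, Theorem 3.3]\label{t:gm}
Let $P$ be a polynomial with connected Julia set. Remove from $\C$
all fixed rays of $P$ and their landing points. Then each component
of the remaining set contains a fixed point of $P$ or an invariant
parabolic Fatou domain.
\end{thm}

\begin{thm}[\cite{RY22}]\label{t:ry}
Every Fatou domain of a polynomial that is not eventually mapped to a
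Siegel disk is a Jordan domain.
\end{thm}

The next theorem combines local connectivity, quasiconformal rigidity
and the absence of invariant line fields. If there are no parabolic
cycles, it is due to Kozlovski and van Strien \cite{KvS09}. For the
version with parabolic cycles see \cite[Theorems 1.1--1.3]{LCR26}, and
compare \cite{CWY25a}.

\begin{thm}\label{t:rig}
Let $P$ and $Q$ be polynomials with connected Julia sets that have no
irrationally neutral cycles and are not infinitely renormalizable.
Then $J(P)$ and $J(Q)$ are locally connected. A homeomorphism of $\C$
that conjugates $P$ to $Q$ and is conformal on $\C\sm J(P)$ is affine.
\end{thm}

\begin{lem}\label{l:ren}
A polynomial $f\in\Nc_d$ is not infinitely renormalizable.
\end{lem}

\begin{proof}
The non-repelling fixed point $0$ cannot lie in small filled Julia
sets of arbitrarily large period. So, if the lemma fails, some
$f^{\circ s}$ has a polynomial-like restriction of degree $k\ge 2$
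with connected Julia set and only repelling cycles. Its straightening
$P$ has $k$ distinct fixed points and only $k-1$ fixed rays. Choose a
fixed point $w$ of $P$ at which no fixed ray lands. Exactly one ray of
$f$ lands at the corresponding fixed point of $f^{\circ s}$, so this
ray is fixed by $f^{\circ s}$. The straightening carries its tail to
an invariant access to $w$ from $\C\sm K(P)$. This access contains a
fixed ray of $P$, a contradiction.
\end{proof}

Hence $J$ is locally connected, and the landing map
$\ga_f:\R/\Z\to J$ is continuous and onto. The diameters of Fatou
domains tend to zero. Two points lie in different components of
$K\sm\{z\}$ if and only if two rays landing at $z$ separate them, and
a common boundary point of two Fatou domains is a cutpoint.

\subsection{Continua that contain their pullbacks}
For a continuum $X\ni 0$, let $X^*$ be the component of $f^{-1}(X)$
containing $0$. The next lemma says, in effect, that $K$ is a maximal
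Fatou tree in the sense of \cite{CWY25a}; compare the Fatou chains of
\cite{GZ26}.

\begin{lem}\label{l:exh}
Let $X\subset K$ be a continuum containing $U_1,\dots,U_N$. If
$X^*\subset X$, then $X=K$.
\end{lem}

\begin{proof}
The continua $X\supset X^*\supset X^{**}\supset\cdots$ contain all
$\ol{U_i}$. Their intersection $Y$ is a continuum with $Y^*=Y$. Since
$f^{-1}(Y)$ has finitely many components, $Y$ has a neighborhood $O$
with $O\cap f^{-1}(Y)=Y$. Induction on the generation shows that $Y$
contains every Fatou domain whose closure meets $Y$.

The set $A=\ga_f^{-1}(Y)$ is closed, infinite and forward invariant.
If $A=\R/\Z$, then $Y=K$ and we are done. Assume otherwise, and call
the components of $(\R/\Z)\sm A$ \emph{holes}.

We claim that $\ga_f(a)=\ga_f(b)$ for every hole $(a,b)$. If not,
then $\ga_f([a,b])$ contains an arc $I$ that meets $Y$ exactly in its
two endpoints. So $I\cup Y$ has a bounded complementary domain $V$.
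Since an arc does not separate the plane, $\bd(V)$ meets $Y$. Since
$K$ is full, $V$ lies in a Fatou domain. This Fatou domain is then
contained in $Y$, which is absurd.

If $t\notin A$ and $\ga_f(t)\in O$, then $\si(t)\notin A$. Therefore,
for a hole $(a,b)$, the angle $\si(a)$ is again the initial point of a
hole. Moreover, there is $\da>0$ such that the new hole is at least
$d$ times longer than $(a,b)$ whenever $(a,b)$ is shorter than $\da$.
Only finitely many holes have length at least $\da$. It follows that
$a$ is periodic for some hole $(a,b)$.

The periodic point $\ga_f(a)=\ga_f(b)$ is a cutpoint. Hence it equals
$0$ and is parabolic. Choose $p$ so that $P=f^{\circ p}$ fixes both
rays. A fixed ray of $P$ lands at every fixed point of $P$, because a
repelling periodic point has only one ray. By Theorem~\ref{t:gm}, the
wedge between $R_f(a)$ and $R_f(b)$ that corresponds to the hole
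contains some $U_i$. Then rays with arguments in $(a,b)$ land on
$\bd(U_i)\subset Y$, a contradiction.
\end{proof}

\begin{lem}\label{l:count}
The set of cutpoints of $K$ is at most countable.
\end{lem}

\begin{proof}
For $x\in K$, let $Z(x)$ be the set of points separating $x$ from $0$
in $K$. Let $X$ be the set of those $x$ for which $Z(x)$ is at most
countable. It contains all $U_i$. If $x_n\to x$, then
$Z(x)\subset\bigcup Z(x_n)$ by local connectivity. If $y$ lies on an
arc from $0$ to $x$ in $K$, then $Z(y)\subset Z(x)$. Thus $X$ is a
continuum. The set $Z=\bigcup_{x\in X}Z(x)$ is at most countable,
since it suffices to take the union over a countable dense subset of
$X$.

Let $x\in X^*$, and let $z\in Z(x)$ be a non-critical point with
$f(z)\ne 0$. Two rays landing at $z$ separate $x$ from $0$, and the
continuum $X^*$ accumulates on $z$ from both sides of this pair of
rays. Hence $X$ has points on both sides of the image pair, and
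$f(z)\in Z$. Thus $Z(x)$ is at most countable, that is,
$X^*\subset X$. By Lemma~\ref{l:exh} we have $X=K$, and all cutpoints
belong to $Z\cup\{0\}$.
\end{proof}

A \emph{cut through} a Fatou domain $W$ is a line formed by a crosscut
of $W$, its two distinct \emph{endpoints}, and rays landing at them.

\begin{lem}\label{l:sep}
Choose a dense subset in the boundary of each Fatou domain. For any
two distinct points of $J$ there are two disjoint cuts through one
Fatou domain, with endpoints in the chosen subset, each of which
separates these points.
\end{lem}

\begin{proof}
Join the given points $x$ and $y$ by an arc $I\subset K$. By
Lemma~\ref{l:count}, some interior point of $I$ is not a cutpoint, so
another arc from $x$ to $y$ avoids it. Hence a Jordan curve in $K$
contains a subarc of $I$. This curve lies in the closure of a Fatou
domain $W$. Let $x'\ne y'$ be the first and the last points of $I$ in
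$\ol W$; they belong to $\bd(W)$. A cut through $W$ with endpoints in
different components of $\bd(W)\sm\{x',y'\}$ separates $x'$ from $y'$.
It misses the subarcs of $I$ from $x$ to $x'$ and from $y'$ to $y$, so
it also separates $x$ from $y$. Clearly, two such cuts can be chosen
disjoint.
\end{proof}

\section{Moving critical values into the immediate basin}\label{s:open}

Call a cycle \emph{marked} if it is repelling, lies in
$\bigcup\bd(U_i)$ and avoids all critical orbits. The map
$f^{\circ q}:\ol{U_i}\to\ol{U_i}$ is conjugate to a Blaschke product
of degree at least two, so each $\bd(U_i)$ meets infinitely many
marked cycles. Points that are eventually mapped to marked cycles are
also called \emph{marked}. A marked point $z$ is the landing point of
exactly one ray $R_f(\ta_z)$, and lies on the boundary of exactly one
Fatou domain.

In this domain choose a half-open arc $\ell_z$ landing at $z$, called
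the \emph{leg} of $z$, so that $f$ maps a tail of $\ell_z$ onto a tail
of $\ell_{f(z)}$. For one point of each marked cycle, take an
invariant segment in the linearizing coordinate of the Blaschke
product; then transport it by the dynamics. The goal of this section
is the following proposition.

\begin{prop}\label{p:approx}
There are monic centered polynomials $g_n$ with $[g_n]\in\phd_d$,
domains $\Omega_n\subset\C$, and orientation preserving homeomorphisms
$\psi_n:\Omega_n\to\Ac(g_n)$ with the following properties.
\begin{enumerate}
\item If $Z$ is a leg or a compact subset of $\Ac(f)$, then, for large
$n$, the map $\psi_n$ is defined on $Z\cup f(Z)$, and
$\psi_n\circ f=g_n\circ\psi_n$ on $Z$.
\item If $Z\subset\Ac(f)$ is compact, then, for large $n$, the map
$\psi_n$ is $(1+1/n)$-quasiconformal near $Z$.
\item If $z$ is marked, then $R_f(\ta_z)\cup\{z\}$ misses $\Omega_n$
for large $n$.
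\end{enumerate}
If $0$ is attracting, then the attracting fixed point of $g_n$ has
multiplier $f'(0)$.
\end{prop}

We fix a large $n$ and mostly omit it from the notation.

\subsection{Spiders}
The partition below is a variant of the puzzles made of internal and
external rays, as in \cite{RY22}. Enumerate the marked cycles, and let
$M$ be the preimage under $f^{\circ n}$ of the first $n$ of them. The
set $M$ is finite and forward invariant. As $n$ is large, it has at
least two points on each $\bd(U_i)$, and all Fatou domains containing
critical values have generation at most $n$.

Choose closed Jordan disks $Q_i\subset U_i$ with the following
properties. The interior of $Q_i$ contains the $n$-th set of a fixed
compact exhaustion of $U_i$. For each critical value in $\Ac(f)$, the
first point of its orbit that lies in $\bigcup U_i$ is interior to
$\bigcup Q_i$. Finally, the sets $\ell_z\sm Q_i$, where
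$z\in M\cap\bd(U_i)$, are pairwise disjoint tails of the legs.

Let $S_{U_i}$ be the union of $Q_i$ and these legs. If $W$ has
generation $m\le n$ and $f^{\circ m}(W)=U_i$, set
$$S_W=W\cap (f^{\circ m})^{-1}(S_{U_i}).$$
Each $S=S_W$ is a closed Jordan disk with at least two disjoint arcs
attached; we call it a \emph{spider}. Adding to $S$ the landing points
of these arcs and the corresponding external rays gives a closed
connected set $S^+$. The sets $S^+$ are pairwise disjoint. Let $\Ga$
be their union. Any given leg, and any given compact subset of
$\Ac(f)$, is contained in $\Ga$ once $n$ is large enough.

The set $\Ga'=f^{-1}(\Ga)$ has the same structure, with one spider in
each Fatou domain of generation at most $n+1$. Spiders of $\Ga$ of
positive generation are also spiders of $\Ga'$. Complementary
components of $\Ga$ or $\Ga'$ are called \emph{pieces}. A piece is
simply connected and is bounded by finitely many disjoint lines. Each
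of these lines lies in some $S^+$ and consists of two rays, their
landing points, and an open arc in $S$. We then say that the piece
\emph{borders} on $S$. The boundary lines of pieces of $\Ga'$ contain
no critical points.

\subsection{Admissible maps}
Choose a compact set $T\subset\bigcup U_i$ that contains all $Q_i$ and
meets the spider of $\Ga'$ in each $U_i$. Take it so large that the
orbit of any point of a spider of $\Ga$ stays in $\Ga$ until it enters
$T$. This is possible because short tails of legs map into legs, and
every orbit in $\Ac(f)$ tends to $0$. Assume also that each
$T\cap U_i$ is connected and meets its image under $f^{\circ q}$.

If $0$ is attracting, set $F_0=f$. If $0$ is parabolic, we first make
it attracting. In a suitable local coordinate $\zeta$,
$$f(\zeta)=\la\zeta\bigl(1-\zeta^N+O(\zeta^{N+1})\bigr),\qquad\la^N=1.$$
Thus $f$ acts on $w=1/(N\zeta^N)$ as $w\mapsto w+1+o(1)$. Take a small
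disk $\{|\zeta|\le\da\}$ that misses $\Ga$ and
$T,\dots,f^{\circ q}(T)$, and meets the forward orbit of $T$ only in
the sectors $|\arg w|<\pi/4$. Let $\rho$ be a smooth function with
values in $[0,1]$, equal to $1$ on $[0,\da/2]$ and to $0$ on
$[\da,\infty)$. For small $\eps>0$ put
$$h(\zeta)=(1-\eps\rho(|\zeta|))\,\zeta,$$
extend $h$ by the identity, and set $F_0=h\circ f$.

The map $h$ multiplies $w$ by a real number that is at least $1$.
Hence, once the $F_0$-orbit of a point of $T$ enters our disk, it
stays in the sectors, and $\mathrm{Re}\,w$ grows by at least $1/2$ at
each step. The orbit tends to $0$, and the number of steps at which
$h$ is not conformal is bounded independently of $\eps$. We choose
$\eps$ so that all iterates of $F_0$ are $(1+1/n)$-quasiregular on the
interior of $T$.

In both cases $F_0$ is holomorphic on a small disk $D_0\ni 0$ that is
attracted to $0$ and satisfies $F_0(\ol{D_0})\subset D_0$. Let $F$ be
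a branched covering of $\C$ equal to $F_0$ on $\ol{D_0}$. Its
\emph{basin} is the open set $\bigcup_j (F^{\circ j})^{-1}(D_0)$. Let
$D_j(F)$ be the component of $(F^{\circ j})^{-1}(D_0)$ containing $0$.
These domains are simply connected, and
$\ol{D_j(F)}\subset D_{j+1}(F)$. Their union $\Omega_F$ is the
component of the basin containing $0$.

The union of the images of $T\cap U_i$ under the iterates of
$F_0^{\circ q}$ is connected and meets $D_0$. Hence
$T\subset\Omega_{F_0}$. Fix $j_0\ge 1$ such that
$\Delta=D_{j_0}(F_0)$ contains $T$.

\begin{dfn}
A map $F=\vp\circ f$ is \emph{admissible} if $\vp$ is an orientation
preserving homeomorphism of $\C$ that is the identity on $\Ga$, and
$F=F_0$ on $\Delta$.
\end{dfn}

The map $F_0$ is admissible. An admissible map $F$ equals $f$ on
$\Ga'$, and maps each piece of $\Ga'$ properly onto the same piece of
$\Ga$ as $f$ does. All spiders of $\Ga$ and $\Ga'$ lie in the basin of
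$F$, while their external rays and landing points do not. So a spider
$S$ either lies in $\Omega_F$, in which case we call it
\emph{reached}, or has $S^+\cap\Omega_F=\varnothing$. Spiders in
$U_1,\dots,U_N$ meet $T$ and are therefore reached.

From now on, $F$ is an admissible map for which \emph{the number of
critical values of $F$ in $\Omega_F$ is as large as possible}. We
write $\Omega=\Omega_F$ and $D_j=D_j(F)$.

\begin{lem}\label{l:max}
If a piece $Y$ of $\Ga$ meets $\Omega$, then all critical values of
$F$ in $Y$ belong to $\Omega$.
\end{lem}

\begin{proof}
Suppose that $v\in Y\sm\Omega$ is a critical value. Choose $j\ge j_0$
so that $D_j$ meets $Y$ and contains all critical values lying in
$\Omega$. The component of $Y\sm\ol{D_j}$ containing $v$ has a
boundary point in $\ol{D_j}$, and so it meets $D_{j+1}$. Hence there
is a homeomorphism $\eta$ with compact support in $Y\sm\ol{D_j}$ that
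takes $v$ into $D_{j+1}$ and fixes the other critical values. Since
$F(D_{j+1})\subset D_j$, the map $\eta\circ F$ equals $F$ on
$D_{j+1}\supset\Delta$. Thus it is admissible, and
$D_{j+1}\subset\Omega_{\eta\circ F}$. This contradicts the choice of
$F$.
\end{proof}

We will use the following fact twice. Under a proper branched covering
between open disks, the preimage of a domain containing all critical
values is connected. Indeed, the domain contains a Jordan disk around
all critical values, and the preimage of such a disk is connected.

\begin{lem}\label{l:pull}
Suppose that a piece $Y'$ of $\Ga'$ meets $\Omega$ and borders on a
spider $S$. If $f(S)$ is reached, then so is $S$.
\end{lem}

\begin{proof}
Set $Y=F(Y')$ and $V=Y\cap\Omega$. The set $V$ is nonempty, and we
claim that it is connected. Join two of its points by a path in
$\Omega$. If the path leaves $Y$ across a boundary line, it has to
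return across the same line. This line meets $\Omega$ in a single open
arc. So we may replace the part of the path between its first and last
points on the line by a segment of this arc, and then push the segment
slightly into $Y$. Doing so for each boundary line proves the claim.

By Lemma~\ref{l:max}, the set $V'=Y'\cap F^{-1}(V)$ is connected. It
lies in the basin and contains $Y'\cap\Omega$, so
$V'\subset\Omega$. Take a point $x\in S\cap\bd(Y')$. Since
$F(x)\in\Omega$, a small disk around $x$ lies in the basin and meets
$V'$. Hence $x\in\Omega$.
\end{proof}

\begin{lem}\label{l:all}
All spiders of $\Ga$ are reached, and all critical values of $F$
belong to $\Omega$.
\end{lem}

\begin{proof}
Let $S$ be an unreached spider of $\Ga$ or $\Ga'$. The component of
$\C\sm S^+$ containing $0$ contains $\Omega$ and all $\ol{U_i}$. It is
bounded by one line, which we call the \emph{front} of $S$. Let $H(S)$
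be the open half-plane on the other side of the front; it contains the
interior of $S$. Set
$$X=K\sm\bigcup H(S),$$
where the union is over all unreached spiders of $\Ga$. Any two of
these half-planes are nested or have disjoint closures, and each front
meets $K$ in an arc. Therefore $X$ is a continuum, and it contains all
$U_i$.

Let us show that $X^*\subset X$. Otherwise $X^*$ meets $H(S)$ for some
unreached spider $S$ of $\Ga$, and this $S$ is also a spider of
$\Ga'$. Among all unreached spiders $S$ of $\Ga'$ such that $X^*$
meets $H(S)$, choose one for which $H(S)$ is maximal by inclusion. Let
$Y'$ be the piece of $\Ga'$ adjacent to the front of $S$ from the side
of $0$.

The piece $Y'$ meets $\Omega$. This is clear if $0\in Y'$. If
$0\notin Y'$, then $Y'$ borders on a spider $S_1\ne S$ such that
$S_1^+$ contains $0$ or separates $Y'$ from $0$. Were $S_1$ unreached,
we would have $H(S)\subsetneq H(S_1)$, contrary to the choice of $S$.
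So $S_1\subset\Omega$, and $Y'$ meets the open set $\Omega$.

By Lemma~\ref{l:pull}, the spider $f(S)$ of $\Ga$ is unreached. The
piece $f(Y')=F(Y')$ meets $\Omega$, so it is adjacent to the front of
$f(S)$. Thus $f$ maps the front of $S$ to the front of $f(S)$. Being a
local homeomorphism there, it maps points of $H(S)$ near the front
into $H(f(S))$, which is disjoint from $X$. On the other hand, the
continuum $X^*$ contains $0$ and meets $H(S)$. So $X^*\cap H(S)$
accumulates on the front of $S$. This contradicts $f(X^*)\subset X$.

By Lemma~\ref{l:exh} we have $X=K$. As each $H(S)$ meets $K$, there
are no unreached spiders in $\Ga$. Hence every piece of $\Ga$ meets
$\Omega$, and the critical values in the pieces lie in $\Omega$ by
Lemma~\ref{l:max}. The remaining critical values lie in spiders.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:approx}]
By Lemma~\ref{l:all}, the set $F^{-1}(\Omega)$ is connected. So
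$F:\Omega\to\Omega$ is a proper branched covering of degree $d$. Pull
back the complex structure of $D_0$ by the iterates of $F$. This makes
$\Omega$ a simply connected Riemann surface on which $F$ is
holomorphic. All orbits tend to $0$, so this surface is not the plane.
Thus $F|_\Omega$ is conjugate to a Blaschke product of degree $d$ with
an attracting fixed point in the unit disk. Every such product is
conformally conjugate to $g|_{\Ac(g)}$ for some $g$ with
$[g]\in\phd_d$, see \cite{Mil12}.

We take $g_n=g$, monic and centered, and $\Omega_n=\Omega$, and let
$\psi_n$ be the conjugacy. Properties (1) and (3) hold since $F=f$ on
$\Ga'$ and all spiders are reached. On the interior of a spider of
generation $m$, high iterates of $F$ have the form
$F_0^{\circ j}\circ f^{\circ m}$, where $f^{\circ m}$ takes values in
$T$. This gives (2). Finally, $\psi_n$ is conformal near $0$, which
gives the statement about the multiplier.
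\end{proof}

\section{Proof of Theorem A}\label{s:A}

Monic centered polynomials with connected Julia sets form a compact
set, and their filled Julia sets are uniformly bounded. Passing to a
subsequence, we may assume that $g_n\to g$ and that $\psi_n$ converge
locally uniformly on $\Ac(f)$ to a holomorphic map $\psi$. Then
$[g]\in\ol{\phd}_d$ and $\psi\circ f=g\circ\psi$. We will prove that
$[g]=[f]$.

\subsection{Fatou domains of the limit polynomial}

\begin{lem}\label{l:psi}
The map $\psi$ is injective and takes each Fatou domain of $f$ onto a
Fatou domain of $g$. The domains $\psi(U_i)$ are attracting if $0$ is
attracting, and parabolic if $0$ is parabolic.
\end{lem}

\begin{proof}
On each Fatou domain, $\psi$ is injective or constant. If it is
constant on one of them, then it is constant on some $U_i$. In that
case choose affine maps $\al_n$ so that $\al_n\circ\psi_n$ take the
values $0$ and $1$ at two given points of $U_i$. A subsequence of
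these maps converges to a univalent map $\widehat\psi$ on $U_i$, and
$|\al_n'|\to\infty$. The second derivatives of
$\al_n\circ g_n^{\circ q}\circ\al_n^{-1}$ tend to zero locally
uniformly. So $\widehat\psi$ conjugates $f^{\circ q}|_{U_i}$ to an
affine map. This is impossible, as $f^{\circ q}|_{U_i}$ is neither
injective nor constant.

Thus $\psi$ is injective on each Fatou domain. Since the maps $\psi_n$
are injective, different domains have disjoint images. Counting
preimages with multiplicities, we see that $\psi(\Ac(f))$ is
completely invariant under $g$. If $0$ is attracting, this set is
therefore the whole basin of $\psi(0)$, and we are done.

Let $0$ be parabolic. The domain $\psi(U_i)$ lies in a
$g^{\circ q}$-invariant Fatou domain $V$, which contains a critical
point of $g^{\circ q}$. So $V$ is attracting or parabolic. The
hyperbolic distance in $U_i$ between consecutive points of an
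$f^{\circ q}$-orbit tends to zero, and the same holds for
$g^{\circ q}$ in $\psi(U_i)$. If $V$ were attracting, then its fixed
point would lie outside the simply connected domain $\psi(U_i)$, and
this distance would be bounded below by the Koebe theorem. Hence $V$
is parabolic.

Now $\psi$ induces an injective holomorphic map between the spaces of
grand orbits of $f^{\circ q}|_{U_i}$ and $g^{\circ q}|_V$. Both are
isomorphic to $\C/\Z$, so this map is onto. By complete invariance,
$V\subset\psi(\Ac(f))$, and hence $V=\psi(U_i)$. For the other Fatou
domains the claim follows by taking preimages.
\end{proof}

By Theorem~\ref{t:ry}, for each Fatou domain $W$ the map $\psi$
extends to a homeomorphism $\ol W\to\ol{\psi(W)}$. In particular,
$\psi(z)$ is defined for every marked point $z$. Call a marked cycle
\emph{good} if its image is a repelling cycle of $g$ that avoids the
critical orbits of $g$. All but finitely many marked cycles are good.
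Points that are eventually mapped to good cycles are also called
\emph{good}. They are dense in the boundary of every Fatou domain, and
their arguments $\ta_z$ are dense in $\R/\Z$.

\subsection{External arguments}

\begin{lem}\label{l:angles}
After conjugating $g$ by a rotation, and changing $\psi$ accordingly,
the ray $R_g(\ta_z)$ lands at $\psi(z)$ for every good point $z$.
\end{lem}

\begin{proof}
Let $z$ be good, and let $z_n$ be the continuation to $g_n$ of the
(pre)periodic point $\psi(z)$. We first show that $\psi_n(\ell_z)$
lands at $z_n$ for large $n$.

Let $z$ have period $p$. Choose a small disk around $\psi(z)$ on which
the maps $g_n^{\circ p}$ are injective and expanding for large $n$.
The map $\psi$, and hence $\psi_n$, takes some fundamental subarc of
$\ell_z$ into this disk. The rest of the tail of $\psi_n(\ell_z)$
consists of the pullbacks of that image under the local inverse of
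$g_n^{\circ p}$. So it stays in the disk and converges to $z_n$. For a
preperiodic $z$, pull back further by the local inverse branches along
the orbit of $\psi(z)$, which contains no critical points.

Some ray $R_g(\ta)$ lands at $\psi(z)$. Then $R_{g_n}(\ta)$ lands at
$z_n$ for large $n$. As $J(g_n)$ is a Jordan curve, $\ta$ is unique;
denote it by $\tau(\ta_z)$. The map $\tau$ commutes with $\si$. It
takes infinitely many values, because $\psi$ is injective on
$\bd(U_1)$.

Take finitely many good points and a large $n$. Join tails of their
legs to a common center by disjoint arcs in $\Omega_n$. By
Proposition~\ref{p:approx}(3), the arms of the resulting star continue
to infinity along the external rays without crossing. So they leave
the center in the cyclic order of the arguments $\ta_z$. The map
$\psi_n$ takes this star to a star in the Jordan domain $\Ac(g_n)$,
whose arms land at the points with arguments $\tau(\ta_z)$. Hence
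$\tau$ weakly preserves the cyclic order.

Thus $\tau$ lifts to a non-decreasing function $t$ on a dense subset
of $\R$, with $t(x+1)=t(x)+1$ and with all jumps smaller than $1$. The
function $c(x)=d\,t(x)-t(dx)$ is integer-valued, and locally its
increments exceed $-1$. So it is non-decreasing. Being periodic, it is
a constant $c$. The bounded function $u(x)=t(x)-x-c/(d-1)$ satisfies
$u(dx)=d\,u(x)$, and therefore vanishes. So $\tau$ is the rotation by
$c/(d-1)$. Conjugating $g$ by the multiplication by a suitable
$(d-1)$-st root of unity makes $\tau$ the identity.
\end{proof}

Call a cut through a Fatou domain of $f$ \emph{good} if its endpoints
are good. Applying $\psi$ to its crosscut and keeping the arguments of
its rays, we get a \emph{corresponding} cut for $g$. Two good cuts
through one domain are disjoint if and only if the corresponding cuts
are. Rays with equal arguments lie on corresponding sides of
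corresponding cuts. The same is true of the points $x$ and $\psi(x)$
if $x\in\Ac(f)$ is not on the cut. Indeed, $x$ can be joined within
its Fatou domain to a good point without meeting the cut.

\begin{lem}\label{l:gN}
The polynomial $g$ belongs to $\Nc_d$.
\end{lem}

\begin{proof}
By Theorem~\ref{t:nec}, the set $J(g)$ is connected and has no
repelling periodic cutpoints. It remains to find all non-repelling
cycles of $g$.

Let $p$ be a multiple of $q$. The multiplicity of $0$ as a fixed point
of $f^{\circ p}$ is $m=1$ in the attracting case and $m=N+1$ in the
parabolic case. The other $d^p-m$ fixed points of $f^{\circ p}$ are
repelling, and each of them is the landing point of a fixed ray. Let
$P$ be the set of landing points of the rays of $g$ with the same
arguments. By Lemma~\ref{l:sep}, any two of our rays of $f$ are
separated by two disjoint good cuts. So the rays of $g$ are separated
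by two disjoint cuts, and have disjoint closures. Hence $P$ consists
of $d^p-m$ distinct fixed points of $g^{\circ p}$.

Let $y_i$ be the limit of the $g^{\circ p}$-orbits in $\psi(U_i)$.
Then $y_i\notin P$. This is clear in the attracting case. In the
parabolic case, separate $0$ from a given repelling fixed point of
$f^{\circ p}$ by two disjoint good cuts. An orbit in $U_i$ eventually
stays on the side of $0$ of both cuts. So the corresponding cuts keep
$y_i$ away from the corresponding point of $P$.

In the attracting case, $P$ and $y_1$ account for all $d^p$ fixed
points of $g^{\circ p}$. In the parabolic case, suppose that there are
$r$ distinct points among $y_1,\dots,y_N$. Together they have at least
$N$ invariant attracting petals, so their total multiplicity is at
least $N+r$. Hence $r=1$, and again all fixed points are accounted
for. In both cases $y_1$ is fixed by $g$, and the points of $P$ are
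simple fixed points of $g^{\circ p}$.

This holds for all multiples $p$ of $q$. Thus every periodic point of
$g$ other than $y_1$ is the landing point of a periodic ray and is not
parabolic. Therefore it is repelling.
\end{proof}

\begin{proof}[Proof of Theorem A]
The conditions are necessary by Theorem~\ref{t:nec}. Conversely, let
$f\in\Nc_d$, and let $g$ and $\psi$ be as above. By Lemma~\ref{l:gN},
the results of Section~\ref{s:prelim} apply to $g$, and $\psi$ maps
$\Ac(f)$ onto $\Ac(g)$. Apply Lemma~\ref{l:sep} to $f$ with the good
points, and to $g$ with their $\psi$-images. It shows that
$$\ga_f(s)\ne\ga_f(t)\quad\Longleftrightarrow\quad\ga_g(s)\ne\ga_g(t).$$
Hence the conformal conjugacy between the basins of infinity that
preserves external arguments extends to a homeomorphism $\chi$ between
their closures.

By Lemma~\ref{l:angles}, we have $\chi=\psi$ at all good points, and
hence on the boundary of every Fatou domain. Set $\chi=\psi$ on
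$\Ac(f)$. The diameters of Fatou domains of $f$ and of $g$ tend to
zero, so $\chi$ is a homeomorphism of $\C$. It conjugates $f$ to $g$
and is conformal off $J(f)$. By Lemma~\ref{l:ren} and
Theorem~\ref{t:rig}, it is affine. Thus
$[f]=[g]=\lim\,[g_n]\in\ol{\phd}_d$. The statement about multipliers
is contained in Proposition~\ref{p:approx}.
\end{proof}

\section{Proof of Theorem B}

Set $m=d-2\ge 2$ and, for small $\be>0$, consider the real polynomial
$$
f(z)=-1+(1+z)^m\Bigl(1+(1-m)z+\bigl(\tfrac{m(m-1)}2-\be\bigr)z^2\Bigr).
$$
The point $-1$ is super-attracting; let $U$ be its immediate basin.
Near $0$ we have
$$
f(z)=z-\be z^2+(\kappa-m\be)z^3+O(z^4),\qquad
\kappa=\tfrac{(m-1)m(m+1)}6.
$$
So $0$ is a parabolic point with one petal. Its immediate basin $V$ is
symmetric with respect to $\R$.

Write $f'(z)=(1+z)^{m-1}Q(z)$. For $\be=0$ we have
$$Q(z)=1+(1-m)z+\tfrac12(m+2)m(m-1)z^2,$$
which has negative discriminant. So, for small $\be$, the two critical
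points different from $-1$ are complex conjugate. One of them lies in
$V$, and hence both do. It follows that $J(f)$ is connected and that
$-1$ and $0$ are the only non-repelling periodic points. The map $f$
is increasing on $[-1,0]$. The orbit of a small negative number
decreases to a non-repelling fixed point, which must be $-1$. Hence
$(-1,0)\subset U$, and the set $C=U\cup\{0\}\cup V$ is connected. It
contains all critical points and all critical values.

Suppose that two rays land at a repelling periodic point. For each
forward image of this pair of rays, consider the wedge that it bounds
and that is disjoint from $C$. Such a wedge contains no critical
values. So its pullback bounded by the preceding pair is a wedge
without critical points, that is, the preceding wedge. Thus the
angular sizes of our wedges are multiplied by $d$ at each step, which
is impossible. We conclude that $f$ satisfies all conclusions of
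Theorem~\ref{t:nec}.

The holomorphic index of $f$ at $0$, that is, the residue of
$1/(z-f(z))$, equals $(\kappa-m\be)/\be^2$. It exceeds $1$ for small
$\be$. Suppose that $g_n\to f$ and $[g_n]\in\phd_d$. The attracting
fixed point of $g_n$ is close to $-1$, so the two fixed points of
$g_n$ near $0$ are repelling. The index $1/(1-\mu)$ of a repelling
fixed point with multiplier $\mu$ has real part less than $1/2$. But
the sum of the two indices tends to the index of $f$ at $0$, a
contradiction. Hence $[f]\notin\ol{\phd}_d$. \hfill\qed

\begin{thebibliography}{CWY25b}

\bibitem[BOPT14]{BOPT14}
A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin, \emph{The main
cubioid}, Nonlinearity \textbf{27} (2014), 1879--1897

\bibitem[BOPT18]{BOPT18}
A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin, \emph{Complementary
components to the cubic principal hyperbolic domain}, Proc. Amer.
Math. Soc. \textbf{146} (2018), arXiv:1411.2535

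\bibitem[BOT22]{BOT22}
A. Blokh, L. Oversteegen, V. Timorin, \emph{Upper bounds for the
moduli of polynomial-like maps}, arXiv:2202.01282

\bibitem[CWY25a]{CWY25a}
J. Cao, X. Wang, Y. Yin, \emph{Boundary of the central hyperbolic
component I: dynamical properties}, arXiv:2506.18487

\bibitem[CWY25b]{CWY25b}
J. Cao, X. Wang, Y. Yin, \emph{Boundary of the central hyperbolic
component II: boundary extension theorem}, arXiv:2509.07350

\bibitem[GPW26]{GPW26}
Y. Gao, Z. Peng, X. Wang, \emph{Boundary of the central hyperbolic
component III: cusps are dense}, arXiv:2612.36446

\bibitem[GZ26]{GZ26}
Y. Gao, J. Zeng, \emph{Polynomials in molecules}, arXiv:2601.18605

\bibitem[GM93]{GM93}
L. Goldberg, J. Milnor, \emph{Fixed points of polynomial maps. Part
II. Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{26} (1993), 51--98

\bibitem[KvS09]{KvS09}
O. Kozlovski, S. van Strien, \emph{Local connectivity and
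quasi-conformal rigidity of non-renormalizable polynomials}, Proc.
London Math. Soc. \textbf{99} (2009), 275--296

\bibitem[LCR26]{LCR26}
\emph{Local connectivity and rigidity of complex polynomials},
preprint, arXiv:2612.49748

\bibitem[Luo24]{Luo24}
Y. Luo, \emph{On geometrically finite degenerations I: boundaries of
main hyperbolic components}, arXiv:2101.07880

\bibitem[McM94]{McM94}
C. McMullen, ``Complex Dynamics and Renormalization'', Princeton
University Press, 1994

\bibitem[Mil06]{Mil06}
J. Milnor, ``Dynamics in One Complex Variable'', 3rd ed., Princeton
University Press, 2006

\bibitem[Mil12]{Mil12}
J. Milnor, \emph{Hyperbolic components} (with an appendix by A.
Poirier), in: Conformal Dynamics and Hyperbolic Geometry, Contemp.
Math. \textbf{573} (2012), 183--232

\bibitem[RY22]{RY22}
P. Roesch, Y. Yin, \emph{Bounded critical Fatou components are Jordan
domains for polynomials}, Sci. China Math. \textbf{65} (2022),
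331--358

\end{thebibliography}
\end{document}
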